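# Optimal Retraction-Free Methods for Nonsmooth Minimax Optimization over a Compact Manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the first-order complexity of $\min_{x\in\mathcal M}\max_y f(x,y)-h(y)$, where $\mathcal M$ is a compact submanifold, $f$ is smooth and $h$ may be nonsmooth. The best known bounds for finding an $\epsilon$-stationary pair are $O(\kappa\epsilon^{-2})$ when the inner problem is PL or strongly concave, and $O(\epsilon^{-3})$ when it is merely concave. We show that the true complexity is $\Theta(\epsilon^{-2})$, with no condition number and no concavity. The method attaining this rate may increase the primal value, so we also study stationary pairs whose primal value is essentially no larger than the initial one. Their complexity is $\Theta(\kappa\epsilon^{-2})$ for PL problems, $\Theta(\sqrt\kappa\,\epsilon^{-2})$ for strongly concave problems and $\Theta(\epsilon^{-5/2})$ for concave problems. The last rate is attained by a sequence all of whose limit points are stationary. For stationarity of the primal function the first two rates are unchanged and the third is $\Theta(\epsilon^{-3})$. The upper bounds come from single-loop retraction-free methods, with dimension-free constants on the Stiefel manifold. The lower bounds hold on Stiefel manifolds for all randomized first-order algorithms.

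## 1 Introduction

Fair principal component analysis, projection-robust optimal transport and robust training with orthogonal weights lead to problems of the form
$$
\min_{x\in\mathcal M}F(x),\qquad F(x):=\sup_{y\in\mathbb R^{d_2}}f_r(x,y),\qquad f_r(x,y):=f(x,y)-h(y).\tag{1}
$$
Here $\mathcal M\subset\mathbb R^{d_1\times r}$ is a smooth compact submanifold without boundary. The main example is the Stiefel manifold $\{x:x^\top x=I_r\}$. Retractions onto it require matrix factorizations, which motivates methods that use only matrix products.

Two criteria are in use. *Game stationarity* (GS) asks that the first-order residuals in $x$ and $y$ be small. *Optimization stationarity* (OS) asks that $x$ be nearly stationary for $F$.

Aybat, Hu and Deng [1] introduced the retraction-free method sm-MGDA. It finds an $\epsilon$-GS pair in $O(\kappa\epsilon^{-2})$ iterations when the inner problem is strongly concave or satisfies a Polyak–Łojasiewicz (PL) inequality with condition number $\kappa$. For concave problems they obtain $\tilde O(\epsilon^{-4})$ with asymptotic stationarity, and $O(\epsilon^{-3})$ without it. Feasible methods attain $O(\kappa^2\epsilon^{-2})$ under strong concavity [3], $O(\epsilon^{-3})$ under linear coupling [4], and $O(\epsilon^{-3})$ outer iterations under concavity [5]. Recently Chen, Deng and Wang [2] obtained $O(\epsilon^{-3})$ for both GS and OS with a single loop that projects onto $\mathcal M$. We know of no lower bounds for (1).

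More is known when the primal set is convex. For concave problems the rates $\epsilon^{-5/2}$ (GS) and $\epsilon^{-3}$ (OS) were reached up to logarithms in [6, 7] and without logarithms in [8, 9]. The method of [9] has a single loop, and [8] proves optimality among deterministic algorithms. Lower bounds for the strongly concave and PL classes are in [10, 11] and [12]. This raises the question:

*What is the oracle complexity of (1), and can it be attained without retractions?*

Our contributions are as follows.

**Game stationarity costs $\Theta(\epsilon^{-2})$.** Since $\mathcal M$ has no boundary, the GS conditions do not distinguish minimizing in $x$ from maximizing in $x$. Since $\mathcal M$ is compact, the joint maximum is finite. Ascent in both variables therefore finds an $\epsilon$-GS pair in $O(\epsilon^{-2})$ steps (Theorem 1). This elementary observation improves the GS rates of [1, 2], and shows that the Euclidean GS lower bound fails on compact manifolds. It also shows that GS should be accompanied by a descent requirement on $F$.

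**An accelerated retraction-free method.** With that requirement, one algorithm covers all three classes (Theorems 2 and 3). Relative to [1], it replaces $\kappa$ by $\sqrt\kappa$ under strong concavity. Under concavity it replaces both $\epsilon^{-3}$ and $\epsilon^{-4}$ by $\epsilon^{-5/2}$. It needs no exact dual solution at the start. Its constants do not depend on $r$, whereas the smoothness constant in [1] grows like $r^2$.

**Matching lower bounds.** All these rates are optimal, even among randomized algorithms (Theorem 4). In particular, the OS rate of [2] cannot be improved.

**Table 1.** Dependence on $\kappa$ and $\epsilon$ as $\epsilon\to0$. RF means retraction-free.

| | RF | PL | Strongly concave | Concave |
|---|---|---|---|---|
| [3] | no | – | $O(\kappa^2\epsilon^{-2})$ | – |
| [2], GS and OS | no | – | – | $O(\epsilon^{-3})$ |
| [1], GS | yes | $O(\kappa\epsilon^{-2})$ | $O(\kappa\epsilon^{-2})$ | $O(\epsilon^{-3})$ or $\tilde O(\epsilon^{-4})$ |
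| Here, GS | yes | $\Theta(\epsilon^{-2})$ | $\Theta(\epsilon^{-2})$ | $\Theta(\epsilon^{-2})$ |
| Here, GS with descent | yes | $\Theta(\kappa\epsilon^{-2})$ | $\Theta(\sqrt\kappa\epsilon^{-2})$ | $\Theta(\epsilon^{-5/2})$ |
| Here, OS | yes | $\Theta(\kappa\epsilon^{-2})$ | $\Theta(\sqrt\kappa\epsilon^{-2})$ | $\Theta(\epsilon^{-3})$ |

**Notation.** The Euclidean or Frobenius norm is $\|\cdot\|$, and the spectral norm is $\|\cdot\|_2$. We write $d(x)=\operatorname{dist}(x,\mathcal M)$, and $\pi(x)$ for a nearest point of $\mathcal M$. The Riemannian gradient $\operatorname{grad}_xf$ is the tangential part of $\nabla_xf$. We put $s_\pm=\max\{\pm s,0\}$. The letters $c,C$ denote positive constants that may change between occurrences and depend only on the constant $K$ below.

## 2 Methodology & Algorithms

Like [1], we use the constraint dissolving approach of [13]. We need the following properties of the manifold.

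**Assumption 1.** There are compact convex sets $X,B$, continuously differentiable maps $A:X\to B$ and $\varphi:X\to[0,\infty)$, and $K\ge1$ such that:

1. On $X$, the Jacobian $DA$ has norm at most $K$, and $DA$ and $\nabla\varphi$ are $K$-Lipschitz. Also $\varphi=0$ on $\mathcal M$.
2. On $X$, $\|A(x)-\pi(x)\|\le Kd(x)^2$ and $d(x)^2\le K\varphi(x)$.
3. The tube $\mathcal T=\{x:d(x)\le1/K\}$ lies in $X$, and $\langle\nabla\varphi(x),x-\pi(x)\rangle\ge d(x)^2/K$ on $\mathcal T$.

**Lemma 1.** *Every Stiefel manifold satisfies Assumption 1 with the same absolute constant $K$, for*
$$
A(x)=\tfrac12x(3I-x^\top x),\quad\varphi(x)=\tfrac14\|x^\top x-I\|^2,\quad X=\{\|x\|_2\le\tfrac32\},\quad B=\{\|x\|_2\le1\}.
$$
*Proof.* See Section 5.1.

**Assumption 2.** The function $h$ is proper, closed and convex, with closed domain $Y$. On $B\times Y$, $\nabla f$ is $L$-Lipschitz and $\|\nabla_xf\|\le L$. The function $F$ is finite on $B$.

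This covers a $\zeta$-weakly convex $h$: adding $\frac\zeta2\|y\|^2$ to both $f$ and $h$ changes neither (1) nor the residuals below. Let $D=\operatorname{diam}Y$.

**Assumption 3.** One of the following holds for all $x\in B$.

- **(PL)** $0<\mu\le L$, and $F(x)-f_r(x,y)\le\frac1{2\mu}\operatorname{dist}^2(0,\nabla_yf(x,y)-\partial h(y))$ for all $y\in Y$.
- **(C)** $0\le\mu\le L$, and $f_r(x,\cdot)$ is $\mu$-strongly concave. If $\mu=0$, then $0<D<\infty$.

Set $\kappa=L/\mu$. Fix a starting pair $(x_0,y_0)\in\mathcal M\times Y$, and let
$$
\Delta=F(x_0)-\min_{\mathcal M}F,\qquad\Delta^+=\max_{\mathcal M}F-f_r(x_0,y_0),\qquad\Gamma=L+F(x_0)-f_r(x_0,y_0).
$$

**Definition 1.** A pair $(x,y)\in\mathcal M\times Y$ is *$\epsilon$-GS* if
$$
\operatorname{res}(x,y):=\max\{\|\operatorname{grad}_xf(x,y)\|,\ \operatorname{dist}(0,\nabla_yf(x,y)-\partial h(y))\}\le\epsilon,
$$
and *stationary* if $\operatorname{res}(x,y)=0$. It satisfies *descent with slack $\eta$* if $F(x)\le F(x_0)+\eta$. A point $x\in\mathcal M$ is *$\epsilon$-OS* if some $x'\in\mathcal M$ satisfies
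$$
L\|x-x'\|\le\epsilon,\qquad\limsup_{\mathcal M\ni x''\to x'}\frac{(F(x')-F(x''))_+}{\|x'-x''\|}\le\epsilon .
$$

The GS criterion is that of [1, 2]. The Moreau-envelope criterion of [2], with regularization coefficient at least $L$, implies our OS criterion. Our lower bound therefore applies to it.

### 2.1 $\epsilon$-stationary points of the penalty problem

Define $g(x,y)=f(A(x),y)+\rho\varphi(x)$.

**Lemma 2.** *Under Assumptions 1 and 2, there are $C_1,C_2\ge1$ depending only on $K$ such that, with $\rho=C_1L$ and $\ell=C_2\rho$, the following hold for all $y\in Y$.*

(a) *$\nabla g$ is $\ell$-Lipschitz on $X\times Y$, and $\|\nabla_xg(x,y)\|\le2\rho$ for $x\in\mathcal T$.*

(b) *$f(\pi(x),y)\le g(x,y)$ for $x\in X$, with equality on $\mathcal M$.*

(c) *For $x\in\mathcal T$,*
$$
Ld(x)+\|\operatorname{grad}_xf(\pi(x),y)\|+\|\nabla_yf(\pi(x),y)-\nabla_yg(x,y)\|\le C\|\nabla_xg(x,y)\|.
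$$

(d) *Let $X_0=\{x\in X:\varphi(x)\le1/(4K^3)\}\subset\mathcal T$. If $z\in X_0$, $\|u-z\|\le2\rho/\ell$ and $0\le\tau\le1/\ell$, then $u\in\mathcal T$ and $z-\tau\nabla_xg(u,y)\in X_0$.*

*Proof.* See Section 5.2.

Part (c) parallels [1, Lemma 2]. Part (d) replaces the norm constraint used there, and makes $\rho$ independent of the initial gap.

### 2.2 Two algorithms for solving problem (1)

**Algorithm 1 (joint ascent).** Let $g_-(x,y)=-f(A(x),y)+\rho\varphi(x)$, and iterate
$$
x_{t+1}=x_t-\tfrac1\ell\nabla_xg_-(x_t,y_t),\qquad y_{t+1}=\operatorname{prox}_{h/\ell}\big(y_t-\tfrac1\ell\nabla_yg_-(x_t,y_t)\big).
$$

The second algorithm takes an integer $t_0\ge0$ and a nonincreasing sequence $\theta_t\in[0,L]$ that is constant for $t\le t_0$. We take $\theta_t\equiv0$ if $\mu>0$, and $\theta_t>0$ otherwise. Put
$$
p=3\ell,\quad\mu_t=\mu+\theta_t,\quad h_t=h+\tfrac{\theta_t}2\|\cdot-y_0\|^2,\quad
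\alpha_t=\begin{cases}\mu/p&\text{(PL)},\\ \sqrt{\mu_t/p}&\text{(C)},\end{cases}\quad
\beta_t=\begin{cases}0&t<t_0,\\ \alpha_t/72&t\ge t_0.\end{cases}
$$

**Algorithm 2 (accelerated smoothed descent-ascent).** Set $z_0=x_0$ and $v_0=y_0$. For $t\ge0$:

1. $u_t=x_t-\frac1{2\ell}\big(\nabla_xg(x_t,y_t)+p(x_t-z_t)\big)$.
2. $\tilde y_t=(y_t+\alpha_tv_t)/(1+\alpha_t)$ under (C), and $\tilde y_t=y_t$ under (PL).
3. $x_{t+1}=z_t-\frac1p\nabla_xg(u_t,\tilde y_t)$ and $y_{t+1}=\operatorname{prox}_{h_t/p}\big(\tilde y_t+\frac1p\nabla_yg(u_t,\tilde y_t)\big)$.
4. $q_t=p(y_{t+1}-\tilde y_t)+\nabla_yg(x_{t+1},y_{t+1})-\nabla_yg(u_t,\tilde y_t)$.
5. Under (C), $v_{t+1}=\operatorname{Proj}_Y\big[(v_t+\alpha_ty_{t+1}+\frac{\alpha_t}{\mu_t}q_t)/(1+\alpha_t)\big]$.
6. $z_{t+1}=z_t+\beta_t(x_{t+1}-z_t)$.

An iteration uses two new gradients of $f$, one proximal step for $h$, and at most one projection onto $Y$. Neither algorithm evaluates $\pi$. As in [1], it appears only in the guarantees.

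The moving center $z_t$ comes from smoothed GDA [14, 15]. Steps 2, 4 and 5 follow the accelerated proximal extragradient scheme [16], and the potential in Section 7 is related to that of FOAM [17]. Acceleration was combined with a moving center in [2, 8, 9], and a vanishing dual perturbation was combined with smoothing in [18].

## 3 Convergence analysis

Assumptions 1 and 2 are in force throughout. For either algorithm let
$$
\mathcal R_t=Ld(x_t)+\operatorname{res}(\pi(x_t),y_t).
$$
The graph of $\partial h$ is closed. Hence $\mathcal R_t\to0$ implies that every limit point of $(x_t,y_t)$ lies in $\mathcal M\times Y$ and is stationary.

### 3.1 Complexity without concavity

**Theorem 1.** *Algorithm 1 satisfies $\sum_{t\ge1}\mathcal R_t^2\le CL\Delta^+$. Thus $\mathcal R_t\le\epsilon$ for some $t\le1+CL\Delta^+/\epsilon^2$, and $\mathcal R_t\to0$. Assumption 3 is not needed.*

*Proof.* See Section 6.

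Algorithm 1 may converge to a maximizer of $F$. The next two theorems include a descent guarantee.

### 3.2 Complexity for nonconvex-PL and nonconvex-strongly concave problems

For $0<\epsilon\le L$, define
$$
N_\epsilon=\frac{L\Delta}{\epsilon^2}+\log\frac{2L\Gamma}{\epsilon^2},\qquad t_\epsilon=\Big\lceil\frac C{\alpha_0}\log\frac{2L\Gamma}{\epsilon^2}\Big\rceil,
$$
with $C$ sufficiently large.

**Theorem 2.** *Let Assumption 3 hold with $\mu>0$, and run Algorithm 2 with $t_0=t_\epsilon$. There is an index*
$$
t\le C\kappa N_\epsilon\ \text{ under (PL)},\qquad t\le C\sqrt\kappa\,N_\epsilon\ \text{ under (C)},
$$
*such that $\mathcal R_t\le\epsilon$, the point $\pi(x_t)$ is $\epsilon$-OS, and $F(\pi(x_t))\le F(x_0)+\epsilon$. Moreover, $\mathcal R_t\to0$.*

*Proof.* See Section 7.

### 3.3 Complexity for nonconvex-merely concave problems

**Theorem 3.** *Let (C) hold with $\mu=0$. Algorithm 2 has the following properties.*

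(i) *Let $\epsilon\le\min\{L,LD,\Delta/D\}$, $\theta_t\equiv\epsilon/(2D)$ and $t_0=t_\epsilon$. For some $t\le C\sqrt{LD/\epsilon}\,N_\epsilon$, we have $\mathcal R_t\le\epsilon$ and $F(\pi(x_t))\le F(x_0)+(1+D)\epsilon$.*

(ii) *Let $\epsilon\le\min\{L,LD\}$, $\theta_t\equiv c\epsilon^2/(LD^2)$ and $t_0=t_\epsilon$. For some $t\le C(LD/\epsilon)N_\epsilon$, we have $\mathcal R_t\le\epsilon$, the point $\pi(x_t)$ is $\epsilon$-OS, and $F(\pi(x_t))\le F(x_0)+\epsilon$.*

(iii) *Fix any $\theta_0\in(0,L]$, and set*
$$
t_0=\Big\lceil\frac2{\alpha_0}\log\Big(2+\frac{2\Gamma}{\theta_0D^2}\Big)\Big\rceil,\qquad\theta_t=\theta_0\big(1+(t-t_0)_+\big)^{-2/5}.
$$
*Then $\min_{t\le T}\mathcal R_t=O(T^{-2/5})$ as $T\to\infty$, and $\mathcal R_t\to0$. Every limit point $(\bar x,\bar y)$ is stationary and satisfies $F(\bar x)\le F(x_0)+3\theta_0D^2$.*

*Proof.* See Section 7.

In part (iii), a single run has complexity $O(\epsilon^{-5/2})$ for every $\epsilon$ and is asymptotically stationary.

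### 3.4 Lower bounds

A first-order algorithm queries points of $B\times Y$ and receives $f$ and $\nabla f$. Each query may depend measurably on earlier replies and on a random seed. The algorithm knows $\mathcal M$ and $h$, so retractions and proximal steps are free. Candidate outputs count as queries.

**Theorem 4.** *There is an absolute $c>0$ with the following property. Let $r\ge1$, $0<\bar\Delta\le L$, $0<\epsilon^2\le cL\bar\Delta$, $0\le\mu\le L/2$ and $0<D<\infty$. Under (PL), suppose also $\mu>0$ and $D\ge1/c$. Let $d_1,d_2$ be sufficiently large in terms of these parameters. Take $\mathcal M$ to be the Stiefel manifold, and $h$ the indicator of the ball of diameter $D$ centered at $y_0=0$.*

*Choose an entry $n_*$ of the following table.*

| Criterion | (PL) | (C) |
|---|---|---|
| $\epsilon$-GS | $1$ | $1$ |
| $\epsilon$-GS and descent with slack $cL$ | $\kappa$ | $\min\{\sqrt\kappa,\sqrt{LD/\epsilon}\}$ |
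| $\epsilon$-OS | $\kappa$ | $\min\{\sqrt\kappa,LD/\epsilon\}$ |

*For every randomized first-order algorithm there is an $f$ in the corresponding class, with $\Delta\le\bar\Delta$, such that with probability at least $1/2$ none of the first $c\,n_*L\bar\Delta/\epsilon^2$ queries meets the criterion. In the first row, also $\Delta^+\le\bar\Delta$.*

*Proof.* See Section 8.

Here $\kappa=\infty$ when $\mu=0$. For sufficiently small $\epsilon$, these bounds match Theorems 1–3 up to absolute constants. The second row allows a constant slack, although Algorithm 2 achieves slack $O(\epsilon)$. The third row has no descent requirement.

### 3.5 Extension to other compact submanifolds

On the oblique manifold, apply Lemma 1 column by column. The constant $K$ is again absolute.

More generally, let $\mathcal M=\{x:\mathbf c(x)=0\}$ be compact, where $\mathbf c$ is smooth and its Jacobian $J$ is surjective on $\mathcal M$. This case is left for future work in [1]. Let $X$ be a closed ball containing the unit neighborhood of $\mathcal M$. Following [13], take
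$$
\varphi=\|\mathbf c\|^2,\qquad A(x)=x-J^\top(JJ^\top+\|\mathbf c\|^2I)^{-1}\mathbf c,\qquad B=\operatorname{conv}A(X).
$$
Both maps are smooth everywhere. For $\bar x\in\mathcal M$ and a small normal vector $\nu$, we have $\mathbf c(\bar x+\nu)=J(\bar x)\nu+O(\|\nu\|^2)$. Therefore
$$
A(\bar x+\nu)=\bar x+O(\|\nu\|^2),\qquad\langle\nabla\varphi(\bar x+\nu),\nu\rangle=2\|J(\bar x)\nu\|^2+O(\|\nu\|^3).
$$
Since $J$ is uniformly injective on normal spaces, Assumption 1 holds near $\mathcal M$. Compactness gives its first two parts on the rest of $X$. Theorems 1–3 thus apply, though evaluating this $A$ involves a linear solve.

## 4 Conclusion

On Stiefel manifolds, avoiding retractions costs only an absolute constant in oracle complexity. Game stationarity alone is as easy as smooth minimization. The Euclidean minimax rates reappear, and are optimal, once descent or primal stationarity is required.

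The matching statements concern small $\epsilon$, high dimension and initial gaps at most $L$. The algorithms need problem constants as input. Like [1], and unlike [2], Algorithm 2 uses the dual structure at points outside $\mathcal M$. Stochastic oracles and numerical performance are not studied here.

## 5 Proofs

### 5.1 Proof of Lemma 1

The maps $A$ and $\nabla\varphi(x)=x(x^\top x-I)$ are cubic matrix polynomials. Part 1 of Assumption 1 therefore follows from $\|ab\|\le\|a\|_2\|b\|$.

Let $s_i\in[0,3/2]$ be the singular values of $x$. The map $\pi$ replaces each $s_i$ by $1$, so $d(x)^2=\sum(s_i-1)^2$. The map $A$ replaces $s_i$ by
$$
\tfrac12s_i(3-s_i^2)=1-\tfrac12(s_i-1)^2(s_i+2)\in[0,1].
$$
Hence $A(x)\in B$ and $\|A(x)-\pi(x)\|\le\frac74d(x)^2$. Also $\varphi(x)=\frac14\sum(s_i^2-1)^2\ge d(x)^2/4$. Finally, if $d(x)\le1/2$, then $x\in X$ and
$$
\langle\nabla\varphi(x),x-\pi(x)\rangle=\sum s_i(s_i+1)(s_i-1)^2\ge\tfrac34d(x)^2.\qquad\square
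$$

### 5.2 Proof of Lemma 2

Since $\varphi$ and $\nabla\varphi$ vanish on $\mathcal M$, we have $\|\nabla\varphi\|\le Kd$ and $\varphi\le Kd^2/2$. Take $C_1\ge4K^2$. Part (a) follows from the chain rule when $C_2$ is large. Part (b) follows from $|f(A(x),y)-f(\pi(x),y)|\le LKd^2\le\rho\varphi(x)$.

(c) By Assumption 1, $A=\pi+O(d^2)$. So at points of $\mathcal M$, $DA$ is the orthogonal projection onto the tangent space. For $x\in\mathcal T$ we have $\|A(x)-\pi(x)\|\le d$, and therefore
$$
\nabla_xg(x,y)=\operatorname{grad}_xf(\pi(x),y)+\rho\nabla\varphi(x)+e,\qquad\|e\|\le2KLd.
$$
Pairing with the normal vector $x-\pi(x)$ gives $\rho d/K\le\|\nabla_xg\|+2KLd$. Hence $\rho d\le2K\|\nabla_xg\|$. The same decomposition now bounds $\operatorname{grad}_xf$. The two dual gradients differ by at most $Ld$.

(d) Take $C_2\ge4K$. Since $d(z)\le1/(2K)$, the point $u$ lies in $\mathcal T$, and by (a) so does $z^+=z-\tau\nabla_xg(u,y)$. Write $\nabla_xg(u,y)=\rho(\nabla\varphi(z)+e)$. Then $\|e\|\le K/C_1+2K/C_2$, so $\|e\|^2\le1/(2K^6)$ for large $C_1,C_2$.

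Put $s=\tau\rho\le1/K$. Smoothness of $\varphi$ and the bound $\|\nabla\varphi(z)\|^2\ge d(z)^2/K^2\ge2\varphi(z)/K^3$ give
$$
\varphi(z^+)\le\varphi(z)-\tfrac s2\|\nabla\varphi(z)\|^2+\tfrac s2\|e\|^2\le\Big(1-\frac s{K^3}\Big)\varphi(z)+\frac s{4K^6}\le\frac1{4K^3}.\qquad\square
$$

## 6 Proof of Theorem 1

Apply Lemma 2 to $-f$. Part (d) gives $x_t\in X_0$ for all $t$. Part (b) gives $g_-+h\ge-\max_{\mathcal M}F$, while the initial value of $g_-+h$ is $-f_r(x_0,y_0)$.

Algorithm 1 is the proximal gradient method for $g_-+h$. If $s_t$ is the length of step $t$, the objective decreases by at least $\ell s_t^2/2$. Thus $\sum s_t^2\le2\Delta^+/\ell$. The optimality condition of the step gives a subgradient of $g_-+h$ at $(x_{t+1},y_{t+1})$ of norm at most $2\ell s_t$. By Lemma 2(c), $\mathcal R_{t+1}\le C\ell s_t$. Squaring and summing proves the theorem. $\square$

## 7 Proofs of Theorems 2 and 3

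We first check that $x_t,z_t\in X_0$ and $\|x_t-z_t\|\le2\rho/p$ for all $t$. If this holds at time $t$, then
$$
\|u_t-z_t\|=\big\|\tfrac12(x_t-z_t)+\tfrac1{2\ell}\nabla_xg(x_t,y_t)\big\|\le2\rho/\ell.
$$
Lemma 2(d), with $\tau=1/p$ and $\tau=\beta_t/p$, gives $u_t\in\mathcal T$ and $x_{t+1},z_{t+1}\in X_0$. Also $\|x_{t+1}-z_{t+1}\|\le\|x_{t+1}-z_t\|\le2\rho/p$. This closes the induction.

### 7.1 The potential

We drop the index $t$ and mark the next iterate by $+$. When $\theta\equiv0$, terms containing $D$ are omitted. Define
$$
G(x',y')=g(x',y')-h(y')-\tfrac\theta2\|y'-y_0\|^2+\tfrac p2\|x'-z\|^2,\qquad P=\min_{x'\in X}\sup_{y'}G(x',y').
$$
The function $G$ is $2\ell$-strongly convex in $x'$, so the minimizer $x^*$ is unique. Under (C), $G$ has a unique saddle point $(x^*,y^*)$.

Let $m=G(x,y)-\|\nabla_xG(x,y)\|^2/(4\ell)$. Since $u=x-\nabla_xG(x,y)/(2\ell)$, strong convexity gives
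$$
G(x',y)\ge m+\ell\|x'-u\|^2\quad(x'\in X),\qquad\text{hence}\qquad\ell\|x^*-u\|^2\le P-m.\tag2
$$
Set
$$
E=P-m+\tfrac{\mu+\theta}2\|v-y^*\|^2,\qquad S=\ell\|x^+-z\|^2,\qquad V=P+E.
$$
Under (PL), the term containing $v$ is omitted.

**Lemma 3.** *For $t<t_0$, $E_{t+1}\le E_t/(1+\alpha_0)$. For $t\ge t_0$, with $\eta_t=\theta_t-\theta_{t+1}$,*
$$
E_{t+1}\le(1-\tfrac{\alpha_t}4)E_t+\tfrac{\beta_t}8S_t+\eta_tD^2,\tag3
$$
$$
V_{t+1}\le V_t-\tfrac{\alpha_t}{100}(E_t+S_t)+\tfrac32\eta_tD^2.\tag4
$$

*Proof.* We update $(x,y,v)$, then $z$, then $\theta$. Note that $\alpha\le1$.

**Primal-dual update.** Put $a=x^+-u$, $b=y^+-\tilde y$ and $e=(e_x,e_y)=\nabla g(x^+,y^+)-\nabla g(u,\tilde y)$. Then $\|e\|^2\le\ell^2(\|a\|^2+\|b\|^2)$. The algorithm gives
$$
\nabla_xG(x^+,y^+)=e_x,\qquad q=pb+e_y\in\nabla_yg(x^+,y^+)-\partial h_t(y^+).
$$
Expanding $\|q-pb\|^2$ yields
$$
2p\langle q,b\rangle=\|q\|^2+p^2\|b\|^2-\|e_y\|^2.\tag5
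$$
Let $m',E'$ be the values of $m,E$ after this update, with $z$ and $\theta$ unchanged. Then $G(x^+,y^+)=m'+\|e_x\|^2/(4\ell)$.

Under (C), inequality (2) and concavity give
$$
\begin{aligned}
m+\ell\|a\|^2&\le G(x^+,y)\le G(x^+,y^+)+\langle q,y-y^+\rangle,\\
P&\le G(x^+,y^*)\le G(x^+,y^+)+\langle q,y^*-y^+\rangle-\tfrac{\mu_t}2\|y^*-y^+\|^2.
\end{aligned}
$$
Projection onto $Y$ does not increase the distance to $y^*$. Convexity of the squared norm and $\alpha^2=\mu_t/p$ therefore give
$$
(1+\alpha)\tfrac{\mu_t}2\|v^+-y^*\|^2\le\tfrac{\mu_t}2\|v-y^*\|^2+\alpha\langle q,v-y^*\rangle+\tfrac{\|q\|^2}{2p}+\tfrac{\alpha\mu_t}2\|y^+-y^*\|^2.
$$
Add these three inequalities with weights $1,\alpha,1$. Since $y+\alpha v=(1+\alpha)\tilde y$, we obtain
$$
(1+\alpha)E'\le E-\ell\|a\|^2+\tfrac{\|e_x\|^2}{2\ell}-(1+\alpha)\langle q,b\rangle+\tfrac{\|q\|^2}{2p}.
$$

Under (PL), smoothness of $g$ and convexity of $h$ give $m+\ell\|a\|^2\le G(x^+,y^+)-\langle q,b\rangle+\frac\ell2\|b\|^2$. The PL inequality gives $P\le G(x^+,y^+)+\|q\|^2/(2\mu)$. Adding with weights $1$ and $\alpha=\mu/p$ yields
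$$
(1+\alpha)E'\le E-\ell\|a\|^2+\tfrac{\|e_x\|^2}{2\ell}-\langle q,b\rangle+\tfrac\ell2\|b\|^2+\tfrac{\|q\|^2}{2p}.
$$

In both cases, (5) bounds the right side by $E-\ell(\|a\|^2+\|b\|^2)+\|e\|^2/(2\ell)$. Therefore
$$
(1+\alpha)E'+\tfrac\ell2(\|a\|^2+\|b\|^2)\le E.\tag6
$$
This proves the claim for $t<t_0$. Together with (2), it also gives
$$
\ell\|x^+-x^*\|^2\le(1+\sqrt2)^2E\le6E.\tag7
$$

**Sensitivity of the saddle point.** Under (C), suppose that replacing $(z,\theta)$ by $(z+\delta_z,\theta-\eta)$ moves the saddle point by $(\delta_x,\delta_y)$. At the new saddle point, the saddle operator of the old problem contains $(p\delta_z,\eta(y^*+\delta_y-y_0))$. Strong monotonicity gives
$$
2\ell\|\delta_x\|^2+\mu_t\|\delta_y\|^2\le p\langle\delta_z,\delta_x\rangle+\eta D\|\delta_y\|.\tag8
$$
For $\eta=0$ this implies $\|\delta_x\|\le\frac32\|\delta_z\|$ and $\mu_t\|\delta_y\|^2\le\frac98\ell\|\delta_z\|^2$. The first bound also holds under (PL), by strong convexity of $\sup_{y'}G$.

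**Center update.** Now $\delta_z=\beta(x^+-z)$. Using the old $x^*$ as a competitor, and then (7), shows that $P$ increases by at most
$$
p\langle z-x^*,\delta_z\rangle+\tfrac p2\|\delta_z\|^2\le\tfrac32\beta(6E-S)+\tfrac32\beta^2S\le9\beta E-\beta S.\tag9
$$
Let $u'=x^+-e_x/(2\ell)$. The quantity $m'$ is quadratic in $z$, and changes by exactly
$$
p\langle z-u',\delta_z\rangle+\big(\tfrac p2-\tfrac{p^2}{4\ell}\big)\|\delta_z\|^2 .
$$
So $P-m'$ increases by at most $3\ell\|u'-x^*\|\|\delta_z\|+\frac94\ell\|\delta_z\|^2$. By (2) applied at $(x^+,y^+)$, its square root increases by at most $\frac32\sqrt\ell\|\delta_z\|$. By (8), $\sqrt{\mu_t/2}\,\|v^+-y^*\|$ increases by at most $\frac34\sqrt\ell\|\delta_z\|$.

Since $\frac94+\frac9{16}<3$ and $\ell\|\delta_z\|^2=\beta^2S$, the new value $E''$ of $E$ satisfies
$$
E''\le(\sqrt{E'}+\beta\sqrt{3S})^2\le(1+\tfrac\alpha2)E'+\tfrac{9\beta^2}\alpha S\le(1-\tfrac\alpha4)E+\tfrac\beta8S.\tag{10}
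$$

**Regularization update.** Lowering $\theta$ by $\eta$ increases $P$ by at most $\eta D^2/2$, and does not decrease $m$. By (8), $y^*$ moves by at most $sD$, where $s=\eta/\mu_t$. For $w=\|v^+-y^*\|$, the Cauchy–Schwarz inequality gives $(1-s)(w+sD)^2\le w^2+sD^2$. Hence the last term of $E$ increases by at most $\eta D^2/2$.

With (10), this proves (3). Adding (9) and the last change of $P$, and using $\beta=\alpha/72$, proves (4). $\square$

### 7.2 Stationarity measures

**Lemma 4.** *For every $t$,*
$$
\begin{aligned}
\mathcal R_{t+1}&\le C\sqrt{L(E_t+S_t)}+\theta_tD,\\
F(\pi(x_{t+1}))&\le P_t+\tfrac12\theta_tD^2+C\big(\sqrt{LE_t}+E_t\big).
\end{aligned}
$$
*Moreover, $\pi(x_{t+1})$ is $C\sqrt{L(E_t+S_t+\theta_tD^2)}$-OS.*

*Proof.* By (6), $\|e\|+\|q\|\le C\sqrt{LE}$. We also have
$$
\nabla_xg(x^+,y^+)=e_x-p(x^+-z),\qquad q+\theta(y^+-y_0)\in\nabla_yg(x^+,y^+)-\partial h(y^+).
$$
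Lemma 2(c) now gives the first bound, together with $d(x^+)\le C\sqrt{(E+S)/L}$.

Let $\Phi=\sup_y(g-h)$. By Lemma 2(b),
$$
F(\pi(x^*))\le\Phi(x^*)\le P+\theta D^2/2.\tag{11}
$$
By Lemma 2(a), $\Phi(x^+)\le\Phi(x^*)+2\rho\|x^+-x^*\|+\frac\ell2\|x^+-x^*\|^2$. Since $F(\pi(x^+))\le\Phi(x^+)$, (7) gives the second bound.

Let $x'$ minimize $F+\frac p2\|\cdot-z\|^2$ on $\mathcal M$. The slope of $F$ at $x'$ in Definition 1 is at most $p\|x'-z\|$. Strong convexity, minimality of $x'$ and (11) give
$$
P+\ell\|x'-x^*\|^2\le F(x')+\tfrac p2\|x'-z\|^2\le P+\tfrac12\theta D^2+\tfrac p2\|\pi(x^*)-z\|^2.
$$
Here $\|\pi(x^*)-z\|\le d(x^+)+\|x^+-x^*\|+\|x^*-z\|\le C\sqrt{(E+S)/L}$. Thus $x'$ is within $C\sqrt{(E+S+\theta D^2)/L}$ of both $z$ and $\pi(x^+)$. $\square$

### 7.3 Complexity and limit points

Initially $P_0\le F(x_0)$ and $m_0\ge f_r(x_0,y_0)-L$. Under (C),
$$
\tfrac{\mu_0}2\|y_0-y^*\|^2\le P_0-G(x^*,y_0)\le P_0-m_0.
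$$
Hence $E_0\le2\Gamma$ and $E_{t_0}\le2\Gamma e^{-\alpha_0t_0/2}$, while $P_{t_0}=P_0$. Summing (4), and bounding $P$ below by (11), gives
$$
\sum_{t\ge t_0}\alpha_t(E_t+S_t)\le100(\Delta+E_{t_0}+2\theta_0D^2).\tag{12}
$$

**Constant regularization.** For any fixed small $c'>0$, taking the constant in $t_\epsilon$ large ensures $E_{t_0}\le c'\epsilon^2/L$. By (12), $E_t+S_t\le c'\epsilon^2/L$ for some $t$ with
$$
t_0\le t\le t_0+\frac C{\alpha_0}\Big(1+\frac{L(\Delta+\theta_0D^2)}{\epsilon^2}\Big).
$$
By (4), $P_t\le V_{t_0}\le F(x_0)+c'\epsilon^2/L$. Apply Lemma 4 with $\theta_0=0$, $\theta_0=\epsilon/(2D)$ and $\theta_0=c\epsilon^2/(LD^2)$. These choices give the finite-time claims of Theorem 2, Theorem 3(i) and Theorem 3(ii), respectively.

**Vanishing regularization.** In Theorem 3(iii), $\alpha_t$ has order $t^{-1/5}$. By (12), for large $T$ some $t\in[T/2,T-1]$ has $E_t+S_t=O(T^{-4/5})$. Lemma 4 gives $\mathcal R_{t+1}=O(T^{-2/5})$.

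**The whole sequence.** In Theorem 2 and Theorem 3(iii), $\sum\alpha_t=\infty$ and $\theta_t\to0$. A nonnegative sequence whose increments are bounded above by a summable sequence converges. So $E_t$ converges by (3) and (12), and (12) forces its limit to be zero.

Let $W_t=\ell\|z_t-x_t^*\|^2$. By (7), $W_t\le2S_t+12E_t$ and $S_t\le2W_t+12E_t$. In particular, $\sum\alpha_tW_t<\infty$. The sensitivity bounds give
$$
\sqrt{W_{t+1}}\le\sqrt{W_t}+\tfrac52\beta_t\sqrt{S_t}+D\eta_t/\sqrt{\mu_t},
$$
and $\sum\eta_t/\sqrt{\mu_t}\le2\sqrt{\theta_0}$. Both $W_t$ and $S_t$ are bounded because $X$ is compact. Squaring the last display shows that the increments of $W_t$ are bounded above by a summable sequence.

Therefore $W_t\to0$, so $S_t\to0$, and Lemma 4 gives $\mathcal R_t\to0$. Finally, in Theorem 3(iii) we have $E_{t_0}\le\theta_0D^2$. Then (4) gives $P_t\le F(x_0)+\frac52\theta_0D^2$, and Lemma 4 bounds $F$ at every limit point. $\square$

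## 8 Proof of Theorem 4

We insert dual chains into the links of a primal chain, as in [8, 10–12], and hide the coordinates by random rotations, as in [19, 20]. The first primal chain below is a variant of that in [19], with a cutoff similar to one in [21]. The PL chain is closest to the perspective construction of [12]. Its shifted coordinates and staggered scales let it resist randomized queries.

All constants in this section are absolute. The functions we construct are $C^1$ and piecewise smooth, and second derivatives are bounded piece by piece.

Let $\sigma(s)=0$ for $s\le1$, $\sigma(s)=1$ for $s\ge2$, and $\sigma(s)=3(s-1)^2-2(s-1)^3$ in between. Let $Z(s)=\sigma((s+15)/12)$, which rises from $0$ to $1$ on $[-3,9]$, and let $\bar Z=1-Z$. Direct calculation gives
$$
|\sigma''|\le6,\qquad\min\{\sigma,1-\sigma\}\le(\sigma')^2\le C\sigma,\qquad Z'\le\tfrac18,\qquad Z'\ge\tfrac1{30}\text{ on }[-2,8].
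$$
Put $c_0=1/100$.

Fix integers $n,T\ge2$, and let $\delta=1/(4n^2)$. A coordinate is *small* if its modulus is less than $\delta$. A function of ordered blocks of coordinates is a *chain* if, for every $k$, it does not depend on the blocks after $k$ on the set where block $k$ and all later blocks are small. In this section $w^+$ means $(w-1)_+$, taken coordinatewise.

### 8.1 Dual chains

**Lemma 5.** *For each of (C) and (PL), there is a function $Q(w,y)\ge0$ of a scalar $w$ and a vector $y$ split into $n$ blocks, with these properties.*

(a) *$\nabla Q$ is $C$-Lipschitz, $0\le\partial_wQ\le Cw^+$, and $Q(w,0)\le C(w^+)^2$.*

(b) *$Q(w,\cdot)$ is a chain. It vanishes if $w\le1$ and $y$ is small. If $w\ge2$ and the last block is small, then $\sqrt Q\ge4w$.*

(c) *$Q(w,\cdot)$ has a zero $y^\circ$. For (C), $\sqrt{Q(w,\cdot)}$ is convex and $\|y^\circ\|\le Cnw^+$. For (PL),*
$$
Q\le Cn\|\nabla_yQ\|^2,\qquad\langle\nabla_yQ,y-y^\circ\rangle\ge0,\qquad\|y^\circ\|\le Cw^+.
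$$

*Proof.* Write $s=100w^+$ and $v_j=y_j+\delta$.

**Case (C).** Let $k(s,u)=(s-u)^2/(4s)$ for $|u|<s$, and $k(s,u)=u_-$ otherwise. With blocks $y_1,\dots,y_n$, define
$$
Q=k(s,v_1/\sqrt n)^2+\sum_{j<n}(y_j-y_{j+1}-2\delta)_+^2.
$$
The pieces of $k^2$ have matching gradients and bounded Hessians. On $|u|<s$ we have $\partial_sk^2=(s-u)^3(s+u)/(8s^3)\in[0,2s]$. This gives (a).

The function $\sqrt Q$ is the norm of a vector of nonnegative convex functions of $y$, so it is convex. It vanishes at $y_j^\circ=\sqrt n\,s$. This gives (c).

The first two claims of (b) are immediate. If $y_n$ is small, telescoping gives $v_1\le\sqrt{nQ}+2n\delta$. By convexity, $k(s,u)\ge s/4-u/2$. Hence $\sqrt Q\ge s/6-1$, which is at least $4w$ for $w\ge2$.

**Case (PL).** Use the blocks $y_1,\dots,y_{n-1},(y_n,\dots,y_{2n})$. Put $b_j=(s-j/n)_+/\sqrt n$, and $u_j=v_j/b_j$ when $b_j>0$. With $u_0=2$, define
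$$
Q=\sum_{j=1}^{2n}(v_j)_-^2+\sum_{j:\,b_j>0}b_j^2\big(1-\sigma(u_{j-1})Z(u_j)\big).
$$
Since $b_j\le b_{j-1}$, the $j$th term of the second sum has gradient $O(b_j)$ and bounded Hessian in $(v_{j-1},v_j,s/\sqrt n)$. Summing gives the Lipschitz bound and $|\partial_wQ|\le Cs$.

That term is nondecreasing in $b_{j-1}$. Its derivative in $b_j$ is
$$
b_j\big[2-2\sigma(u_{j-1})Z(u_j)+\sigma(u_{j-1})u_jZ'(u_j)\big].
$$
This is nonnegative, because $Z\le1/2$ and $|uZ'|\le3/8$ for $u\le0$. Also $Q(w,0)\le2s^2$, which completes (a).

If $j\ge2$ and $b_j>0$, then $b_{j-1}>n^{-3/2}\ge2\delta$. A small $y_{j-1}$ therefore gives $\sigma(u_{j-1})=0$. This proves the chain property. If the last block is small, then $Q\ge\sum_{j>n}b_j^2\ge(s-2)_+^2$. Part (b) follows.

Each $\partial_{y_j}Q$ is nonpositive, and vanishes when $y_j\ge y_j^\circ:=9b_j$. This gives (c), apart from the PL inequality. For that inequality we use
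$$
|\partial_{y_j}Q|\ge2(v_j)_-+b_j\sigma(u_{j-1})Z'(u_j),
$$
where the last term is absent if $b_j=0$. The first sum in $Q$ is thus at most $\|\nabla_yQ\|^2$.

Let $j_*$ be the first index with $b_j>0$ and $u_j<2$, or $\infty$ if there is none. For $j<j_*$, the $j$th term of the second sum is at most $C(\partial_{y_j}Q)^2$, since $1-Z\le C(Z')^2$ on $[2,\infty)$. If $j_*$ is finite, the remaining terms total at most $2nb_{j_*}^2$. Separating the cases $u_{j_*}<-1$ and $u_{j_*}\in[-1,2)$ gives $|\partial_{y_{j_*}}Q|\ge cb_{j_*}$. This proves the PL inequality. $\square$

Since $Q$ is nonnegative with Lipschitz gradient, $\|\nabla Q\|^2\le CQ$. Hence $\tau=\sqrt Q$ satisfies
$$
\|\nabla Q\|\le C\tau,\qquad\|\nabla\tau\|\le C,\qquad\|\nabla^2\tau\|\le C/\tau\quad\text{where }\tau>0.\tag{13}
$$

### 8.2 Two hard functions

Both functions have the form
$$
\hat f(\xi,y)=f^\circ(\xi)-\sum_i\Theta_i(\tau_i),\qquad\tau_i=\sqrt{Q(w_i,y^i)},\qquad y=(y^i)_i.
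$$
Here $w_i$ and $\Theta_i$ depend on $\xi$. For a large constant $\Lambda\ge7$, the definitions below give
$$
\Theta_i(0)=\Theta_i'(0)=0,\qquad\Lambda^2\le\Theta_i''\le3\Lambda^2.\tag{14}
$$
Let $y^\circ=(y^\circ(w_i))_i$. Under (C), $\hat f$ is concave in $y$, since each $\Theta_i$ is convex and increasing. Under (PL), $-\nabla_{y^i}\hat f$ is $\nabla_yQ(w_i,y^i)$ times a factor at least $\Lambda^2/2$. Therefore
$$
f^\circ-\hat f\le Cn\|\nabla_y\hat f\|^2,\qquad\langle-\nabla_y\hat f,y-y^\circ\rangle\ge0.\tag{15}
$$

Let $\hat Y$ be the ball of diameter $\hat D$ centered at $0$, let $\lambda\ge0$, and define
$$
\hat F(\xi)=\max_{y\in\hat Y}\big\{\hat f(\xi,y)-\tfrac\lambda2\|y\|^2\big\}.
$$
Under (PL) we take $\lambda=0$, and consider only those $\xi$ with $y^\circ\in\hat Y$. Section 8.3 will ensure this condition.

Suppose $y$ is within $\gamma$ of optimal in this maximization. Compare it with any $y'\in\hat Y$, whose values of $\tau_i$ we denote by $\tau_i'$. By (14),
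$$
\Lambda^2\|\tau\|^2\le2\gamma+3\Lambda^2\|\tau'\|^2+\lambda\|y'\|^2.\tag{16}
$$
Below, $c_1>0$ is a sufficiently small constant.

**The function for OS.** Take $\xi=a\in\mathbb R^T$ and $a_0=2$. Put $H(u,v)=\sigma(-u)Z(-v)-\sigma(u)Z(v)$ and $\psi_i=\sigma(2|a_i|)$. Define $f^\circ=\sum_{i=0}^{T-1}H(a_i,a_{i+1})$ and, for $1\le i<T$,
$$
w_i=2\psi_i\Big(1-\sigma\big(\textstyle\sum_{j>i}\psi_j\big)\Big),\qquad\Theta_i(\tau)=\Lambda^2\tau^2+H(a_i,a_{i+1})\sigma(\tau).
$$

**Lemma 6.** *This $\hat f$ has a $C$-Lipschitz gradient, $\|\nabla_a\hat f\|\le C\sqrt T$ and $|\hat F|\le CT$. It is a chain in the order $a_1,y^1,a_2,\dots,a_T$.*

*Under (C), assume $n\le c_1\min\{\hat D,\lambda^{-1/2}\}$. If $|a_T|<2$, there is $j$ with $|a_j|<2$ such that $\partial_{a_j}\hat f(a,y)\le-2c_0$ at every maximizer $y$.*

*Proof.* The set $I=\{i:\sum_{j>i}\psi_j\le2\}$ is a final segment of the indices, and $\sum_I\psi_i\le3$. Outside $I$, $w_i$ vanishes locally. Thus $\sum w_i\le6$.

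Let dots denote derivatives along a unit direction in $a$. Since $(\sigma')^2\le C\sigma$, the Cauchy–Schwarz inequality gives $\sum_I|\dot\psi_i|\le C$. Also $\sum_I|\ddot\psi_i|\le C$. The product rule yields $\sum_i(|\dot w_i|+|\ddot w_i|)\le C$.

Regard $\hat f$ as a function of independent variables $(a,w,y)$. Each variable occurs in a bounded number of summands, so (13) gives a bounded Hessian. Lemma 5(a) gives $|\partial_{w_i}\hat f|\le C$ for $w_i\le2$. The chain rule now proves both derivative bounds. The bound on $\hat F$ follows from $\hat f(a,0)\le\hat F(a)\le f^\circ(a)$.

In $\hat f$, the link $H(a_i,a_{i+1})$ has coefficient $1-\sigma(\tau_i)$ for $i\ge1$. Suppose the last block of $y^i$ and all later coordinates are small. If $|a_i|\le1$, the link vanishes. Otherwise $w_i=2$ and $\tau_i\ge8$, so its coefficient vanishes. Together with Lemma 5(b), this proves the chain property.

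Let $j$ be the first index with $|a_j|<2$. Both partial derivatives of $H$ are nonpositive, and $\partial_vH(a_{j-1},a_j)\le-1/30$. Hence $\partial_jf^\circ\le-1/30$.

Under (C), $\|y^\circ\|\le Cn$, so $y^\circ\in\hat Y$ and $\lambda\|y^\circ\|^2\le Cc_1^2$. In both cases, (16) gives $\|\tau\|\le Cc_1$ at every maximizer. By (13), $\|\nabla_a\hat f-\nabla f^\circ\|\le Cc_1$ there, which proves the claim. $\square$

**The function for GS with descent.** A small dual residual does not force $y$ to be close to a maximizer, so a second construction is needed. We make $w_i$ a free variable. While the $i$th dual chain is unsolved, the objective pushes $w_i$ upward, and this enlarges the dual gap.

Take $\xi=(a,w)\in\mathbb R^{2T}$ and $\gamma\ge1$. Put $\omega=\Lambda_2\sqrt\gamma$, $\sigma_i=\sigma(a_i)$, $\sigma_{T+1}=0$ and $w_0=4$. The vector $w^+$ has coordinates $1,\dots,T$. Define
$$
\begin{aligned}
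f^\circ={}&\sum_{i=1}^T\Big[\big(\sigma(w_{i-1}/2)+\sigma_{i+1}\big)\bar Z(a_i)+\Lambda\sigma_i(1-\sigma_{i+1})\bar Z(w_i)-2\Lambda\sigma_i\Big]\\
&+\operatorname{dist}^2(a,[-1,2]^T)+\operatorname{dist}^2(w,[-1,1]^T)+\Lambda_1(\|w^+\|-\omega)_+^2,\\
\Theta_i(\tau)={}&\Lambda^2\tau^2+\Lambda(w_i-4)_+^2\,\sigma\Big(\frac\tau{w_i}\Big)+\bar Z(a_{i+1})\,\sigma\Big(\frac{w_i}2\Big)\sigma\Big(\frac\tau{2w_i}\Big).
\end{aligned}
$$
Terms with a zero prefactor are zero, and $\bar Z(a_{T+1}):=0$. The constants are chosen in the order $\Lambda,\Lambda_1,\Lambda_2$ (large), and then $c_1$ (small).

**Lemma 7.** *This $\hat f$ has a $C$-Lipschitz gradient, and $\|\nabla_\xi\hat f\|\le C(\sqrt T+\|\xi\|)$. It is a chain in the order $a_1,w_1,y^1,a_2,\dots$. Under (C), assume $\gamma\le\min\{\hat D,1/\lambda\}$ and $n\le c_1\sqrt\gamma$. Then:*

(a) *$\hat F(0)\le1$ and $\hat F(\xi)\ge\|\xi\|^2/4-CT$.*

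(b) *If $a_T\le1$ and $y\in\hat Y$ is within $\gamma$ of optimal, then $\|\nabla_\xi\hat f(\xi,y)\|>c_0$.*

*Proof.* The cutoffs involving $\tau_i/w_i$ vary only where $\tau_i$ is comparable to $w_i\ge2$. By (13), their gradients are $O(1/w_i)$ and their Hessians are $O(1/w_i^2)$. The function $(\|w^+\|-\omega)_+^2$ is the squared distance to a convex set. Each other summand involves only neighboring groups of variables. This proves the Lipschitz bound. By Lemma 5(a), each $|\partial_{\xi_j}\hat f|$ is at most $C(1+|\xi_j|)$, which gives the gradient bound.

The total coefficient of $\bar Z(a_i)$ in $\hat f$ is $\chi_{i-1}+\sigma_{i+1}$, where
$$
\chi_0=1,\qquad\chi_i=\sigma(w_i/2)\big(1-\sigma(\tau_i/(2w_i))\big).
$$
By Lemma 5(b), $\chi_i=0$ when the last block of $y^i$ is small. Also $\sigma_i=0$ when $a_i$ is small, and $\tau_i=0$ when $w_i$ and $y^i$ are small. These facts and the chain property of $Q$ show that $\hat f$ is a chain.

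The hypotheses and Lemma 5(c) give, for small $c_1$,
$$
\|w^+\|\le2\omega\quad\Longrightarrow\quad y^\circ\in\hat Y\ \text{ and }\ \lambda\|y^\circ\|^2\le\min\{\gamma,\|w^+\|^2\}.\tag{17}
$$

(a) We have $\hat F(0)\le f^\circ(0)\le1$. If $\|w^+\|\le2\omega$, evaluating at $y^\circ$ gives $\hat F\ge f^\circ-\|w^+\|^2/2$. Otherwise, evaluating at $0$ gives $\hat F\ge f^\circ-C\Lambda^2\|w^+\|^2$. In that case the last term of $f^\circ$ is at least $\Lambda_1\|w^+\|^2/4$, and absorbs the loss. In both cases
$$
\hat F\ge-2\Lambda T+\operatorname{dist}^2(a,[-1,2]^T)+\tfrac12\operatorname{dist}^2(w,[-1,1]^T),
$$
which implies (a).

(b) Suppose that $\|\nabla_\xi\hat f\|\le c_0$. We reach a contradiction in three steps.

*Step 1: the sequence $\sigma_i$ has one transition.* For $a_i\le2$, differentiation gives
$$
-\partial_{a_i}\hat f\ge(\chi_{i-1}+\sigma_{i+1})Z'(a_i)+\sigma'(a_i)+2(a_i+1)_-.
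$$
Hence $\sum\sigma'(a_i)^2\le c_0^2$, and
$$
\chi_{i-1}+\sigma_{i+1}\ge\tfrac12\quad\Longrightarrow\quad\sigma_i=1.\tag{18}
$$
In particular $\sigma_1=1$. Let $k$ be the last index with $\sigma_k\ge1/2$. Since $a_T\le1$, we have $k<T$. By (18), $\sigma_i=1$ for $i<k$, and $\chi_k<1/2$. For $i>k$ we have $\sigma_i\le\sigma'(a_i)^2$. Consequently
$$
\sigma_k(1-\sigma_{k+1})\ge\tfrac14,\qquad\sum_i\sigma_i(1-\sigma_{i+1})\le3.\tag{19}
$$

*Step 2: the last term of $f^\circ$ contributes little.* Write its gradient as $\nu w^+$, with $\nu=0$ if $\|w^+\|\le\omega$. Then
$$
\begin{aligned}
\partial_{w_i}\hat f={}&\bar Z(a_{i+1})\partial_{w_i}\chi_i-\Lambda\sigma_i(1-\sigma_{i+1})Z'(w_i)-2(w_i+1)_-+(2+\nu)w_i^+\\
&-\Lambda\,\partial_{w_i}\big[(w_i-4)_+^2\sigma(\tau_i/w_i)\big]-\Lambda^2\partial_wQ(w_i,y^i).
\end{aligned}\tag{20}
$$
The cutoffs of $\tau_i/w_i$ vanish for $\tau_i\le w_i$. So (13) shows that $\partial_{w_i}\chi_i\ge-C\tau_i$, and that the second line of (20) has modulus at most $C_\Lambda\tau_i$. Here $C_\Lambda$ denotes a constant depending only on $\Lambda$. Apply (20) to the indices with $w_i>1$, and use (19). This gives
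$$
2\Lambda_1(\|w^+\|-\omega)_+=\nu\|w^+\|\le C_\Lambda(1+\|\tau\|).\tag{21}
$$
Inequality (16) with $y'=0$ gives $\|\tau\|\le C(\sqrt\gamma+\|w^+\|)$. If $\|w^+\|>2\omega$, then (21) would give $\Lambda_1\le C_\Lambda$, which we exclude by the choice of $\Lambda_1$.

Thus (17) applies, and (16) with $y'=y^\circ$ gives $\|\tau\|\le\sqrt\gamma$. If $\nu>0$, then $\|w^+\|>\omega$, so (21) gives $\nu\le2C_\Lambda/\Lambda_2$. Choosing $\Lambda_2$ large ensures $\nu\le1$.

*Step 3: the derivative in $w_k$ is large.* Since $\chi_k<1/2$, either $w_k<4$ or $\tau_k>2w_k$. In both cases the bracket in (20) has derivative $2(w_k-4)_+$. Using $\partial_wQ\ge0$ and (19), we obtain
$$
\partial_{w_k}\hat f\le C\mathbf 1_{\{w_k>2\}}+3w_k^+-\tfrac\Lambda4Z'(w_k)-2(w_k+1)_--2\Lambda(w_k-4)_+,
$$
where $C$ does not depend on $\Lambda$. The right side is at most $-2$ for $w_k\le-2$. It is at most $C+21-\Lambda/120$ on $[-2,8]$, and at most $C+(3-\Lambda)w_k$ for $w_k\ge8$. For large $\Lambda$ it is always at most $-1$, a contradiction. $\square$

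### 8.3 Embedding into the Stiefel manifold

Let $C_0\ge1$ dominate the constants in the derivative bounds of Lemmas 6 and 7. With $c_2>0$ small, set
$$
L_0=\frac L{2C_0},\quad R=\frac{c_0L_0}{4\epsilon},\quad\hat D=RD,\quad\hat\mu=\frac\mu{L_0},\quad T=\Big\lfloor\frac{c_2L\bar\Delta}{\epsilon^2}\Big\rfloor.
$$
The hypotheses give $T\ge2$, $T/R^2\le Cc_2$ and $TL_0/R^2\le Cc_2\bar\Delta$. The remaining parameters are as follows.

- Under (C), take $\lambda=\hat\mu$ and $\gamma=\min\{\hat D,1/\hat\mu\}$. Take $n=\lfloor c_1\sqrt\gamma\rfloor$ for GS with descent, and $n=\lfloor c_1\min\{\hat D,\hat\mu^{-1/2}\}\rfloor$ for OS.
- Under (PL), take $\lambda=0$, $\gamma=1/\hat\mu$ and $n=\lfloor c_1/\hat\mu\rfloor$.

Assume for now that $n\ge2$, so that $n\ge cn_*$. Let $x^{(1)}$ denote the first column of $x$. Let $O_x,O_y$ have orthonormal columns, with $O_x^\top x_0^{(1)}=0$. Define
$$
f(x,y)=\frac{L_0}{R^2}\Big[\hat f\big(RO_x^\top x^{(1)},RO_y^\top y\big)-\frac\lambda2\|Ry\|^2\Big].
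$$
Then $F(x)=L_0R^{-2}\hat F(\xi)$, where $\xi=RO_x^\top x^{(1)}$ has norm at most $R$ for $x\in B$. A gradient of size $\epsilon$ for $f$ corresponds to size $c_0/4$ in the unscaled variables.

**Membership in the class.** The derivative bounds give Assumption 2. The bounds on $\hat F$ give $\Delta\le\bar\Delta$ for small $c_2$. Condition (C) is immediate.

For (PL), we have $\|y^\circ\|\le CR\le\hat D/4$ because $D\ge1/c$. At a boundary point $y$ of $Y$, (15) therefore gives $\langle-\nabla_yf,y\rangle\ge-\frac12\|\nabla_yf\|\|y\|$. Hence
$$
\|-\nabla_yf+sy\|^2\ge\tfrac34\|\nabla_yf\|^2\qquad(s\ge0).
$$
The first inequality of (15), with $n\le c_1/\hat\mu$, now proves (PL), including the normal cone of $Y$.

**Hiding the last coordinate.** Choose $O_x,O_y$ independently and uniformly at random, subject to the stated conditions. Simulate the algorithm, answering its $k$th query with the function obtained by setting all blocks of $\hat f$ after the $k$th to zero. In this simulation, query $k$ depends only on the seed and on the columns of $O_x,O_y$ in blocks before $k$.

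Conditionally on these, each remaining column is uniform on a sphere whose dimension tends to infinity with $d_1,d_2$. The scaled queries have bounded norm. Chebyshev's inequality and a union bound therefore give the following event probability at least $3/4$ in large dimension: for every $k\le(T-1)n$, block $k$ and all later blocks of query $k$ are small.

On this event the chain property makes the simulated replies equal to the true ones, by induction on $k$. All of the first $(T-1)n$ true queries then have $|a_T|<\delta$. By averaging, some fixed $O_x,O_y$ give this conclusion with probability at least $1/2$ over the seed.

**Such queries fail the criteria.** Let $x\in\mathcal M$, $\zeta\perp x^{(1)}$ and $\Omega=\zeta x^{(1)\top}-x^{(1)}\zeta^\top$. The curve $e^{s\Omega}x$ lies in $\mathcal M$ and has speed at most $\sqrt2\|\zeta\|$. Its first column has initial velocity $\zeta$. So slopes on $\mathcal M$ are at least $1/\sqrt2$ times the corresponding slopes on the unit sphere.

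Suppose a query with $|a_T|<\delta$ is $\epsilon$-GS and satisfies $F(x)\le F(x_0)+cL$. Lemma 7(a) gives $\|\xi\|\le R/2$ for small $c,c_2$. The gradient in $x^{(1)}$ lies in the range of $O_x$, so its component tangent to the sphere has at least $\sqrt3/2$ of its norm. Hence $\|\nabla_\xi\hat f\|\le c_0$. The unscaled dual residual is at most $1$, so concavity or the PL inequality bounds the unscaled dual gap by $\gamma$. Discarding the component of $y$ orthogonal to the range of $O_y$ does not increase this gap. This contradicts Lemma 7(b).

For OS, let $x'\in\mathcal M$ be within $\epsilon/L$ of a query with $|a_T|<\delta$. At $x'$ we have $|a_T|<2$. Take $j$ from Lemma 6, let $o_j$ be the $j$th column of $O_x$, and put $\zeta=o_j-(a_j/R)x'^{(1)}$. This vector is tangent to the sphere and has norm at most $1$. At every maximizer $y$, the unscaled derivative along $\zeta$ is at most
$$
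-2c_0+2C_0\sqrt T/R\le-c_0 .
$$
By Danskin's theorem, the directional derivative of $F$ is the maximum of these derivatives over the maximizers. The slope of $F$ at $x'$ is thus at least $c_0L_0/(\sqrt2R)>\epsilon$. So the query is not $\epsilon$-OS. Since $(T-1)n\ge c\,n_*L\bar\Delta/\epsilon^2$, this proves the last two rows when $n\ge2$.

**Plain GS, and the case $n<2$.** Use the function $f^\circ(a)$ of Lemma 6 in place of $\hat f$, with $\lambda=\hat\mu$ and $\delta=1/4$. It is a chain in $a_1,\dots,a_T$, and $|f^\circ|\le T$. The resulting $f$ is $\mu$-strongly concave in $y$, hence also PL if $\mu>0$. It satisfies $\Delta,\Delta^+\le\bar\Delta$.

The derivative estimate just given shows that its Riemannian gradient exceeds $\epsilon$, for every $y$, wherever $|a_T|<2$. With probability at least $1/2$, none of the first $T-1$ queries is therefore $\epsilon$-GS or $\epsilon$-OS. This proves the first row. It also proves the other rows when $n<2$, because $n_*$ is then bounded by an absolute constant. $\square$
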